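# A real-axis solution to the multivariable monotonic step response problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which linear multivariable systems can be steered from rest to a given set-point with every output monotonic. The system may be unstable, non-minimum phase, non-square or not right invertible, and it may contain delays. Apart from the existence of a steady state, the only condition is that a finite set of linear inequalities be feasible at each real non-negative frequency. The same test gives the supremum of the achievable decay rates, and it shows that a monotonic response exists whenever undershoot can be avoided. We also give necessary and sufficient conditions for one output-feedback controller to achieve a monotonic response for a whole compact family of plants with unmodelled dynamics. A sufficient condition for nonlinear plants follows.

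## I. Introduction

A basic question about transient performance is whether a plant can be moved from one set-point to another without any output reversing direction. For finite-dimensional single-input single-output (SISO) plants the answer is known. A real positive zero forces undershoot [2], and Darbha [3] proved that a monotonic step response is achievable whenever there is no real non-negative zero. Taghavian [4] recently determined the least controller order and the fastest decay rate.

Much less is known for multi-input multi-output (MIMO) plants. Integral constraints give necessary conditions [5], [6]. The eigenstructure methods of [7], [8] give designs, but they rely on a search whose failure is inconclusive. Ntogramatzidis, Trégouët, Schmid and Ferrante [1] found exact conditions for one static state feedback to give a monotonic response from *every* initial state. For a square, strictly proper plant this requires minimum phase and an invertible first Markov parameter. To our knowledge, no necessary and sufficient condition is available for the classical MIMO problem, in which the plant starts at an equilibrium and the controller is unrestricted.

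This paper solves that problem. We call a real frequency an *obstruction* if a certain set of linear inequalities, built from the system matrix and the signs of the reference, is infeasible there.

1. For any linear system with finitely many point delays, monotonic tracking with a decay rate greater than $\alpha$ is possible if and only if a suitable steady state exists and $[-\alpha,\infty)$ contains no obstruction (Theorem 1). For right invertible systems only finitely many real zeros need to be tested, even if there are infinitely many non-minimum phase zeros.
2. One controller achieves robust monotonic tracking for a compact family of finite-dimensional plants if and only if no member has a positive obstruction and the high-frequency gains share a positive direction (Theorem 2). The family need not be small, convex or simultaneously stabilisable by a linear controller.
3. A nonlinear plant can be moved monotonically along a monotonic branch of stabilisable equilibria if its linearisation at the *initial* equilibrium passes the test (Theorem 3). Unlike in [16], the zero dynamics may be unstable.

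Several earlier ideas enter the proofs. Sign conditions at real frequencies characterise controllability under conic constraints for finite-dimensional systems, see [9] for inputs and [10] for right invertible outputs. The delay-free case of Corollary 1 is close to these results. Theorem 1 is a continuous-time counterpart of the local-global principle of Einsiedler, Mouat and Tuncel [12] for polynomials with non-negative coefficients, see also [13]. Pólya's multiplier [11] is replaced here by a filter with coincident real poles, as used in [4], which we analyse through a uniform estimate of Post–Widder type [14]. Finite banks of controllers for compact families go back to [15], and slow motion along equilibria is used in [17].

**Notation.** Inequalities between vectors are componentwise, so $v>0$ means that every entry is positive. The Laplace transform of $w$ is $\hat w$. We identify a transfer matrix with its causal operator, and write $\|F\|_a=\sup_{\operatorname{Re}s>-a}\|F(s)\|$. The letter $\lambda$ denotes a real frequency, and $c,c'$ denote positive constants that may change from line to line. LTI stands for linear time invariant.

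## II. Problem Formulation

Consider the system

$$
\Sigma:\quad
\begin{aligned}
\dot x(t)&=\textstyle\sum_{k=0}^{l}\big(A_k\,x(t-\tau_k)+B_k\,u(t-\tau_k)\big),\\
y(t)&=\textstyle\sum_{k=0}^{l}\big(C_k\,x(t-\tau_k)+D_k\,u(t-\tau_k)\big),
\end{aligned}
\tag{1}
$$

where $x(t)\in\mathbb R^n$, $u(t)\in\mathbb R^m$, $y(t)\in\mathbb R^p$, and $0=\tau_0<\dots<\tau_l$ are arbitrary. It is *delay-free* if $l=0$. Put $A(s)=\sum_kA_ke^{-\tau_ks}$, and likewise for $B,C,D$. The system matrix is

$$
P_\Sigma(s)=\begin{bmatrix}A(s)-sI&B(s)\\ C(s)&D(s)\end{bmatrix}.
$$

The invariant zeros are the points where its rank falls below its normal rank. The system is right invertible if that normal rank is $n+p$.

A *trajectory from rest* is a solution $w=(x,u)$ of (1) that vanishes for $t<0$, with $x$ continuous and $u$ locally bounded. Any initial equilibrium reduces to this case by translation.

### A. Tracking for a known plant

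Let $r\ne0$ be the reference. After changing the signs of some outputs we may assume $r\ge0$. Let $J=\{i:r_i>0\}$.

**Problem 1.** Given $\alpha\ge0$, find a trajectory from rest such that each $y_i$ is monotonic on $\mathbb R$ and tends to $r_i$, and $|w(t)-w_{\rm ss}|\le ce^{-at}$ on $t\ge0$ for some vector $w_{\rm ss}$ and some $a>\alpha$.

Monotonicity on all of $\mathbb R$ excludes a jump in the wrong direction at $t=0$. The next problem asks only for the absence of undershoot.

**Problem 2.** Find a bounded trajectory from rest such that $y(t)\to r$, with $y_i\ge0$ for $i\in J$ and $y_i\equiv0$ for $i\notin J$.

Since these problems concern trajectories, necessary conditions for them apply to all controllers. Conversely, let $(u_*,y_*)$ be the input and output of a solution, and let $K$ be any stabilising linear feedback. Then the control law

$$
u=u_*+K(y_*-y)\tag{2}
$$

gives $y=y_*$ from rest. Our solutions are step responses of stable filters, so (2) is an LTI controller with two degrees of freedom.

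### B. Tracking for an uncertain plant

Let $r>0$, and let $\Theta$ be a compact set of delay-free, strictly proper systems $\theta=(A,B,C)$ of the same size, with transfer matrices $P_\theta$. Each is required to satisfy the usual assumption of regulator theory.

**Assumption 1.** The system is stabilisable, detectable and right invertible, and has no invariant zero at the origin.

Let $C^i$ be the $i$-th row of $C$. Let $\rho_i\ge1$ be integers such that $C^iA^kB=0$ for $k<\rho_i-1$ throughout $\Theta$. Let $E_\theta$ and $\tilde C_\theta$ have rows $C^iA^{\rho_i-1}B$ and $C^i(A+I)^{\rho_i}$, respectively. With $\Lambda(s)=\operatorname{diag}\{(s+1)^{-\rho_i}\}$ we have

$$
\Lambda^{-1}P_\theta=E_\theta+\tilde C_\theta(sI-A)^{-1}B.\tag{3}
$$

Fix $\beta\in(0,1)$. The true plant is $P=P_\theta+\Lambda\Delta$, where $\theta\in\Theta$ is unknown and $\Delta$ is an unknown real rational matrix of any order with $\|\Delta\|_\beta\le\eta$.

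A *controller* is a causal map $\mathcal C$ from continuous outputs to locally bounded inputs, subject to one regularity condition. Let $u_0=\mathcal C(0)$, and let $t_0$ be the supremum of the $t$ such that $u_0=0$ almost everywhere on $[0,t]$. If $t_0<\infty$, we require $L,\varepsilon>0$ such that

$$
|\mathcal C(y)(t)-u_0(t)|\le L\max_{[0,t]}|y|\tag{4}
$$

whenever $t\le t_0+\varepsilon$, $y=0$ on $[0,t_0]$, and $\max_{[0,t]}|y|\le\varepsilon$. This class contains LTI controllers, controllers given by locally Lipschitz state equations, and sampled-data controllers with arbitrary update laws.

**Problem 3.** Find $\eta>0$ and one controller such that, for every plant $P$ as above, the closed loop started from rest has a unique solution on each interval $[0,t]$, the plant state and input are bounded, and $y$ tends monotonically to $r$.

## III. Monotonicity and the real axis: the intuitive idea

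Let $G(s)$ consist of the rows of $[\,C(s)\ \ D(s)\,]$ indexed by $J$, and let $H(s)$ consist of all the other rows of $P_\Sigma(s)$. If $w$ solves Problem 2, then $W(s)=s\hat w(s)$ satisfies

$$
H(s)W(s)=0,\qquad G(\lambda)W(\lambda)=\lambda\,\hat y_J(\lambda)>0\quad(\lambda>0).\tag{5}
$$

This suggests introducing the subspaces

$$
\mathcal N(\lambda)=\lim_{\mu\to\lambda,\ \mu\ne\lambda}\ker H(\mu),\qquad
\mathcal Y(\lambda)=G(\lambda)\,\mathcal N(\lambda),
$$

where $\mu$ is real. Lemma 3 shows that the limit exists and how to compute it. It equals $\ker H(\lambda)$ wherever $H(\lambda)$ has its normal rank.

**Definition.** A real number $\lambda$ is an *obstruction* if $\mathcal Y(\lambda)$ contains no positive vector.

By (5), a positive obstruction rules out Problem 2. The converse requires two steps. First, solutions of (5) at individual frequencies must be joined into one transfer vector $W$. Second, positivity of $GW$ on the real axis must be turned into positivity of an impulse response. The filter $(a/(s+a))^N$ does this: for large $N$, the sign of the filtered impulse response at time $t$ is the sign of $GW$ at the real frequency $N/t-a$.

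**Example 1.** Consider

$$
\dot y_1=-y_1+u_1(t)+2u_2(t-1),\qquad \dot y_2=-y_2+u_1(t)+u_2(t).
$$

The invariant zeros are $\ln2+2\pi\mathrm ik$, $k\in\mathbb Z$, and all are non-minimum phase. The transfer matrix at $\ln2$ has image spanned by $(1,1)$. Hence $\ln2$ is an obstruction if $r_1r_2\le0$, and there is no obstruction if $r_1r_2>0$. Theorem 1 will show that every reference with $r_1r_2>0$ can be tracked monotonically at any rate.

## IV. Mathematical background

### A. A uniform inversion formula

**Lemma 1.** Let $a\in\mathbb R$ and $M\ge0$. Let $F$ be analytic on $\operatorname{Re}s>-a$ and real on the real axis, with

$$
|F(s)|\le\Gamma\left(\frac{|s+a|}{\operatorname{Re}s+a}\right)^{M}.\tag{6}
$$

For every integer $N\ge M+3$, the function $F(s)/(s+a)^N$ is the Laplace transform of a continuous function $h$, and for all $t>0$

$$
h(t)=\frac{t^{N-1}e^{-at}}{(N-1)!}\Big[F\big(\tfrac Nt-a\big)+\epsilon(t)\Big],\qquad
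|\epsilon(t)|\le\frac{2\cdot3^M\,\Gamma\sqrt N}{N-M-2}.
$$

*Proof.* By a shift we may take $a=0$. On each half-plane $\operatorname{Re}s\ge\lambda>0$ we have $F(s)/s^N=O(|s|^{-3})$. Thus $h$ exists and is given by the Bromwich integral along any such line. Choose $\lambda=N/t$ and put $f(\zeta)=F(\lambda\zeta)$. Then

$$
h(t)=\frac{t^{N-1}}{(N-1)!}\int_{\mathbb R}f(1+\mathrm i\xi)\,k_N(\xi)\,d\xi,\qquad
k_N(\xi)=\frac{N!\,e^N}{2\pi N^N}\,\frac{e^{\mathrm iN\xi}}{(1+\mathrm i\xi)^N}.
$$

The case $F=1$ gives $\int k_N=1$. Stirling's inequality gives $|k_N(\xi)|\le\frac12\sqrt N(1+\xi^2)^{-N/2}$.

On the disc of radius $1/2$ about $1+\mathrm i\xi$, (6) gives $|f|\le3^M\Gamma(1+\xi^2)^{M/2}$. By Cauchy's estimate,

$$
|f(1+\mathrm i\xi)-f(1)|\le2\cdot3^M\,\Gamma\,|\xi|\,(1+\xi^2)^{M/2}.
$$

The claim follows from $\int_{\mathbb R}|\xi|(1+\xi^2)^{(M-N)/2}d\xi=2/(N-M-2)$. ∎

If $F\ge c$ on $(-a,\infty)$, the bracket is therefore at least $c/2$ for all $t>0$, once $N$ exceeds a bound depending only on $M$ and $\Gamma/c$.

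### B. Exponential polynomials

Let $\mathcal R=\mathbb R[s,e^{-\tau_1s},\dots,e^{-\tau_ls}]$, regarded as a ring of entire functions, and let $\mathbb F$ be its field of fractions. A non-zero element of $\mathbb F$ has constant sign for large real $s$. This sign makes $\mathbb F$ an ordered field.

We use *Gordan's alternative*: for a matrix $Q$ over an ordered field, either $Qz>0$ for some $z$, or $\psi^\top Q=0$ for some non-zero $\psi\ge0$, but not both. Its proof by Fourier–Motzkin elimination is valid over any ordered field.

Fix $\alpha\ge0$ and put $b=\alpha+2$. Define the ring

$$
\mathcal S=\{f/q:\ f\in\mathcal R,\ q\in\mathbb R[s],\ f/q\text{ has no pole in }\operatorname{Re}s\ge-\alpha-1\}.
$$

Its elements are finite sums of delayed rational functions, and they are polynomially bounded on that half-plane. They are rational if $\Sigma$ is delay-free.

**Lemma 2.** Every non-zero $g\in\mathcal S$ can be written as $g=e^{-\kappa s}(s+b)^{-\rho}F$ with $\kappa\ge0$ and $\rho\in\mathbb Z$. Here $F(\lambda)$ has a finite non-zero limit as $\lambda\to+\infty$, and for each $a\le\alpha+1$ the function $F$ satisfies (6) for some $\Gamma$ and $M$.

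*Proof.* Write $g=\sum_jR_j(s)e^{-\kappa_js}$ with $\kappa_0<\kappa_1<\cdots$ and non-zero rational $R_j$. Take $\kappa=\kappa_0$, and let $\rho$ be the relative degree of $R_0$. The statement on the limit is immediate. The function $F$ is analytic on $\operatorname{Re}s\ge-a$. Estimating term by term for large $|s|$, we obtain there

$$
|F(s)|\le c\big(1+|s+a|^Me^{-\varepsilon(\operatorname{Re}s+a)}\big)
$$

for some $M\ge0$ and $\varepsilon>0$. Since $\xi^Me^{-\varepsilon\xi}$ is bounded for $\xi>0$, (6) follows. ∎

**Lemma 3.** Let $\nu$ be the dimension of $\ker H$ over $\mathbb F$. For each $\lambda\in\mathbb R$ there is a matrix $Z_\lambda$ over $\mathcal S$, with $\nu$ entire columns, such that $HZ_\lambda=0$ and $Z_\lambda(\lambda)$ has rank $\nu$. For any such matrix, $\mathcal N(\lambda)=\operatorname{im}Z_\lambda(\lambda)$.

*Proof.* Start with a basis matrix $Z$ of $\ker H$ with entries in $\mathcal R$. If $Z(\lambda)z=0$ for a real vector $z$ with $z_j\ne0$, replace column $j$ by $Zz/(s-\lambda)$. This lowers by one the order of vanishing at $\lambda$ of every non-zero maximal minor, so the process stops. For $\mu\ne\lambda$ near $\lambda$, counting dimensions gives $\ker H(\mu)=\operatorname{im}Z_\lambda(\mu)$. These subspaces converge to $\operatorname{im}Z_\lambda(\lambda)$. ∎

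## V. Solution to Problems 1 and 2

### A. The general case

Consider the $\mathcal S$-module $\mathcal M=\{W\in\mathcal S^{n+m}:HW=0\}$. We say that $W\in\mathcal M$ is *positive on* a real interval if $G(\lambda)W(\lambda)>0$ throughout that interval.

**Lemma 4.** If no sufficiently large $\lambda$ is an obstruction, then some $W_\infty\in\mathcal M$ is positive on a half-line $[\lambda_0,\infty)$.

*Proof.* Let $Z$ be a basis matrix of $\ker H$ with entries in $\mathcal R$. For large $\lambda$ the matrix $Z(\lambda)$ has full column rank, so $\mathcal Y(\lambda)=\operatorname{im}G(\lambda)Z(\lambda)$.

Apply Gordan's alternative to $GZ$ over $\mathbb F$. Suppose $\psi^\top GZ=0$ with $\psi\ge0$ and $\psi\ne0$. For all large $\lambda$, the vector $\psi(\lambda)$ is then non-negative, non-zero and orthogonal to $\mathcal Y(\lambda)$, which makes $\lambda$ an obstruction. Hence $GZz>0$ for some $z\in\mathbb F^\nu$. Multiply $z$ by the square of a common denominator and take $W_\infty=Zz$. ∎

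**Lemma 5.** Suppose that $[-\alpha,\infty)$ contains no obstruction. Let $W_\infty$ be any vector as in Lemma 4, and let $w_{\rm ss}\in\mathcal N(0)$ satisfy $G(0)w_{\rm ss}>0$. Then some $W\in\mathcal M$ with $W(0)=w_{\rm ss}$ is positive on $[-\alpha,\infty)$.

If $\Sigma$ is delay-free and $W_\infty$ is proper, then $W$ can be chosen proper, with $W(\infty)$ a positive multiple of $W_\infty(\infty)$.

*Proof.* The function $\varphi(s)=e^{-\tau_ls}/(s+b)$ belongs to $\mathcal S$, and it is positive and strictly decreasing on $[-\alpha,\infty)$. By Lemma 2, in which $\kappa=0$ if $l=0$, for $f,g\in\mathcal S$ with $g\neq0$ we have

$$
\lim_{\lambda\to\infty}\varphi(\lambda)^k f(\lambda)/g(\lambda)=0\quad\text{for all large }k.\tag{7}
$$

*Joining two solutions.* Let $-\alpha\le\lambda_0<\lambda_1$. Let $W'$ be positive on $[-\alpha,\lambda_1]$. Let $W''$ be positive on a closed interval $I$, possibly unbounded, that starts at $\lambda_0$ and contains $\lambda_1$. Put $\varphi_*=\varphi/\varphi(\frac{\lambda_0+\lambda_1}2)$. For large $k$, the vector $W''+\varphi_*^kW'$ is positive on $[-\alpha,\lambda_1]\cup I$:

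- On $[\lambda_0,\lambda_1]$ both terms are positive.
- On $[-\alpha,\lambda_0]$ we have $\varphi_*^k\to\infty$ uniformly, so the second term dominates.
- On $I\cap[\lambda_1,\infty)$ the ratios $\varphi_*^{k_0}(GW')_i/(GW'')_i$ are bounded for some $k_0$, by (7). Since $\varphi_*\le\varphi_*(\lambda_1)<1$ there, the first term dominates.

*Covering the half-line.* By Lemma 3, each $\lambda\ge-\alpha$ has a neighbourhood on which some element of $\mathcal M$ is positive. Let $\bar\lambda>-\alpha$ be the supremum of the $\lambda$ such that some element is positive on $[-\alpha,\lambda]$. If $\bar\lambda$ were finite, joining with an element positive near $\bar\lambda$ would give a contradiction. So $\bar\lambda=\infty$, and one more joining gives a vector $W_1=W_\infty+\varphi_*^kW'$ that is positive on $[-\alpha,\infty)$.

*Fixing the steady state.* By Lemma 3 there is $W_0\in\mathcal M$ with $W_0(0)=w_{\rm ss}$. It is positive on some interval $[-\varepsilon,\varepsilon]$. Put

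$$
W=(b\varphi)^kW_0+\gamma\Big(\frac s{s+b}\Big)^2W_1,\qquad\gamma>0.
$$

Then $W(0)=w_{\rm ss}$, and $W$ is positive on $[-\varepsilon,\varepsilon]\cap[-\alpha,\infty)$. By (7), if first $k$ and then $\gamma$ are chosen large, the second term dominates on the rest of $[-\alpha,\infty)$.

In the delay-free case with $W_\infty$ proper, large exponents $k$ also give $W(\infty)=\gamma W_\infty(\infty)$. ∎

**Theorem 1.** Let $\Sigma$ be any system of the form (1), and let $\alpha\ge0$.

**(i)** Problem 1 is solvable if and only if $r_J\in\mathcal Y(0)$ and $[-\alpha,\infty)$ contains no obstruction. In that case, every $w_{\rm ss}\in\mathcal N(0)$ with $G(0)w_{\rm ss}=r_J$ is the limit of a solution that is the step response of a stable filter over $\mathcal S$. The filter is finite-dimensional if $\Sigma$ is delay-free.

**(ii)** Problem 2 is solvable if and only if Problem 1 is solvable with $\alpha=0$.

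*Proof. Necessity.* Let $w$ solve Problem 2 and put $W=s\hat w$. For $\lambda>0$, continuity gives $W(\lambda)\in\mathcal N(\lambda)$, so by (5) $\lambda$ is not an obstruction. Since $w$ is bounded, $W(\lambda)$ has a limit point as $\lambda\downarrow0$. This point lies in $\mathcal N(0)$, and $G(0)$ maps it to $\lim_{\lambda\downarrow0}\lambda\hat y_J(\lambda)=r_J>0$. Thus the conditions in (i) hold with $\alpha=0$.

A solution of Problem 1 also solves Problem 2. In addition, $W$ extends analytically to $\operatorname{Re}s>-a$ with $HW=0$, and integration by parts gives

$$
(GW)_i(\lambda)=\int_{[0,\infty)}e^{-\lambda t}\,dy_i(t)>0\qquad(i\in J,\ \lambda>-a).
$$

Hence $[-\alpha,\infty)$ contains no obstruction.

*Sufficiency.* Take $W$ from Lemmas 4 and 5. By continuity it is positive on $[-a,\infty)$ for some $a\in(\alpha,\alpha+1)$. By Lemma 2,

$$
(GW)_i=e^{-\kappa_is}(s+b)^{-n_i}F_i,\qquad i\in J,
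$$

where $F_i$ satisfies (6). Each $F_i$ is positive on $[-a,\infty)$ and has a non-zero limit at infinity, so it is bounded below there by a positive constant.

Choose $k$ such that $k+n_i\ge0$ for all $i$ and $(s+b)^{-k}W$ is bounded on $\operatorname{Re}s\ge-a$. Put

$$
V=\Big(\frac b{s+b}\Big)^k\Big(\frac a{s+a}\Big)^NW,\qquad N\ge3.
$$

Let $a'\in(\alpha,a)$. On $\operatorname{Re}s\ge-a'$ the vector $V$ is analytic and $O(|s|^{-3})$. Its step response $w$ is therefore continuously differentiable, vanishes for $t\le0$, and satisfies $w(t)-w_{\rm ss}=O(e^{-a't})$. Since $HV=0$, it is a trajectory from rest with $y_i\equiv0$ for $i\notin J$. Also $y_J\to G(0)w_{\rm ss}=r_J$.

For $i\in J$, the transform of $\dot y_i$ is

$$
b^ka^N\cdot e^{-\kappa_is}\cdot(s+b)^{-k-n_i}\cdot\frac{F_i(s)}{(s+a)^N}.
$$

By Lemma 1, for large $N$ every factor is the transform of a non-negative measure. Hence $\dot y_i\ge0$. This proves (i), and (ii) follows. ∎

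The obstructions form a closed set, by Lemma 3. When Problem 1 is solvable, the supremum of the achievable decay rates is therefore minus the largest obstruction, and it is infinite if there is none. Since right invertibility is not assumed, states and inputs can also be required to be monotonic by appending them to $y$.

### B. Right invertible systems

**Corollary 1.** Let $\Sigma$ be right invertible with no invariant zero at the origin, and let $[\,A(\lambda)-\lambda I\ \ B(\lambda)\,]$ have full row rank for $\lambda\ge-\alpha$. Let $r$ have non-zero entries of arbitrary signs. Then Problem 1 is solvable if and only if no real invariant zero $\lambda\ge-\alpha$ admits real vectors $\xi,\psi$ with

$$
[\,\xi^\top\ \ \psi^\top\,]\,P_\Sigma(\lambda)=0,\qquad\psi\ne0,\qquad\psi_ir_i\ge0\ \text{ for all }i.\tag{8}
$$

Only finitely many zeros need to be tested.

*Proof.* Normalise the signs so that $r>0$. Then $\mathcal N(\lambda)=\ker H(\lambda)$, so $\psi$ is orthogonal to $\mathcal Y(\lambda)$ exactly when $\psi^\top G(\lambda)$ lies in the row space of $H(\lambda)$. By Gordan's alternative, $\lambda$ is an obstruction exactly when (8) is solvable. Moreover $\mathcal Y(0)=\mathbb R^p$. Finally, a non-zero maximal minor of $P_\Sigma$ has finitely many zeros in $[-\alpha,\infty)$. ∎

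A simple real positive zero whose direction $\psi$ has no zero entry thus excludes exactly two of the $2^p$ open orthants of references. For $p=1$ this excludes every reference, in agreement with [3].

**Example 2.** The running example of [1] has three outputs and the non-minimum phase zeros $2$, $3$, $5$. Their directions $\psi$ are $(15,-2,3)$, $(1,0,1)$ and $(6,-2,3)$. A reference with non-zero entries can therefore be tracked monotonically from rest if and only if $r_1r_3<0$.

For the reference $(2,2,2)$ used in [1], undershoot is unavoidable. The response designed there is monotonic for $t\ge0$, but from rest it begins with a jump to $y_1(0)+y_3(0)=-4/3$.

### C. Polytopes of plants and unity feedback

**Corollary 2.** Let $P_1,\dots,P_q$ be the transfer matrices of exponentially stable systems (1) with a common static gain, whose image contains $r>0$. Let $\mathcal P$ be the set of transfer matrices whose $i$-th row is a convex combination of the $i$-th rows of $P_1,\dots,P_q$, with weights that may depend on $i$. One input gives monotonic tracking for all of $\mathcal P$ if and only if each member can track $r$ without undershoot using a bounded input of its own.

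*Proof.* Necessity is clear. For sufficiency, apply Theorem 1 with $\alpha=0$ to the $q$ systems driven by a common input, with reference $(r,\dots,r)$. The condition at the origin holds.

If $\lambda>0$ were an obstruction, there would be $\psi_{ij}\ge0$, not all zero, with $\sum_{i,j}\psi_{ij}P_j^i(\lambda)=0$, where $P_j^i$ is row $i$ of $P_j$. Put $\psi_i=\sum_j\psi_{ij}$. A member $P$ with weights $\psi_{ij}/\psi_i$ in the rows where $\psi_i>0$ satisfies $\psi^\top P(\lambda)=0$. Then $\psi^\top\hat y(\lambda)=0$ for every bounded input, contrary to the hypothesis.

So one input works for $P_1,\dots,P_q$, and by convexity for all of $\mathcal P$. ∎

In a SISO unity feedback loop, a pole in the open right half-plane rules out monotonicity. For MIMO plants it does so only if it is aligned with $r$.

**Corollary 3.** Let $\Sigma$ be delay-free and strictly proper, and let Assumption 1 hold. Let $P=P_NP_D^{-1}=\tilde P_D^{-1}\tilde P_N$ be coprime factorisations of its transfer matrix over the proper stable rational functions. A stabilising LTI law $u=K(r-y)$ gives monotonic tracking from rest if and only if $(0,\infty)$ contains no obstruction and the vector $\tilde P_Dr$ has no zero in $\operatorname{Re}s\ge0$, except possibly a simple zero at the origin.

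*Proof.* Let $XP_N+YP_D=I$ with $X,Y$ stable. By the Youla parameterisation [18], the stabilising controllers give the maps $P_D(X+Q\tilde P_D)$ and $T=P_N(X+Q\tilde P_D)$ from the reference to $u$ and $y$, with $Q$ proper and stable. Moreover, $I-T$ is a stable left multiple of $\tilde P_D$.

Suppose the response is monotonic, and let $i\in J$. Then $(Tr)_i$ is the transform of a non-negative function with integral $r_i$. Its modulus is less than $r_i$ at every $s\ne0$ with $\operatorname{Re}s\ge0$, and its derivative at $0$ is non-zero. Together with Theorem 1, this proves necessity.

Conversely, let $V_u,V_y$ be the input and output filters given by Theorem 1. The vector $\Omega=P_D^{-1}V_u=XV_y+YV_u$ is stable, and it suffices to solve $Q\tilde P_Dr=\Omega-Xr$. If $\tilde P_Dr$ has no zero, its entries generate the whole ring and a solution exists.

Otherwise they generate the multiples of $s/(s+1)$. In this case the loop with $Q=0$ tracks $r$, and we take its steady state as $w_{\rm ss}$. Then $\Omega(0)=X(0)r$, and again a solution exists. ∎

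## VI. Solution to Problem 3

From now on $\alpha=0$ and $r>0$.

### A. A neighbourhood of one plant

**Lemma 6.** Let $(A,B,C)$ be a delay-free system satisfying (3), with no obstruction in $[0,\infty)$ and with $Ev>0$ for some $v$. Let $w_{\rm ss}\in\mathcal N(0)$ satisfy $G(0)w_{\rm ss}=r$. Then there is a proper $W=(W_x,W_u)\in\mathcal M$ such that $W(0)=w_{\rm ss}$ and $W_u(\infty)$ is a positive multiple of $v$. With $W_y=CW_x$, the vector $\Lambda^{-1}W_y$ is proper, and for small $a>0$ its entries are bounded below on $[-a,\infty)$ by a positive constant.

*Proof.* The vector

$$
W_\infty=(s+b)^{-n}\big(\operatorname{adj}(sI-A)Bv,\ \det(sI-A)\,v\big)
$$

is proper and lies in $\mathcal M$. By (3) it is positive for large $\lambda$. Apply Lemma 5. By (3) again, $\Lambda^{-1}W_y$ tends to $EW_u(\infty)>0$ at infinity. ∎

**Proposition 1.** Let $\theta_0\in\Theta$ have no obstruction in $(0,\infty)$, and let $E_{\theta_0}v>0$ for some $v$. Put $\Theta_0=\{\theta\in\Theta:P_\theta=P_{\theta_0}\}$. There are a finite-dimensional LTI controller (2), an open neighbourhood $\mathcal U$ of $\Theta_0$ in $\Theta$, and numbers $\eta>0$ and $0<a<a'<\beta$ such that the following hold, with uniform constants, for all $\theta\in\mathcal U$ and $\|\Delta\|_\beta\le\eta$.

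**(i)** The loop is exponentially stable and $y\to r$.

**(ii)** The matrices $T_1=(I+PK)^{-1}P$ and $T_2=T_1K$ satisfy $\|T_1(s)\|+\|sT_2(s)\|\le c/|s+1|$ on $\operatorname{Re}s>-a'$.

**(iii)** From rest, $\dot y\ge0$. For each $t_1>0$ there is $c>0$ such that $\dot y_i(t)\ge ce^{-at}$ for all $i$ and $t\ge t_1$.

*Proof.* Append an integrator to each output. By Assumption 1, the resulting realisations of $P_\theta/s$ are stabilisable and detectable. Let $K_1$ be a proper controller stabilising $P_{\theta_0}/s$, and put $K=K_1/s$. The loop is stable for every $\theta$ in the compact set $\Theta_0$. For some $a'\in(0,\beta)$, its eigenvalues therefore lie in $\operatorname{Re}s<-2a'$ for all $\theta$ near $\Theta_0$.

Let $\Phi_{\theta,\Delta}=\Lambda^{-1}[\,T_1\ \ T_2\,]$ be the map from $(u_*,y_*)$ to $\Lambda^{-1}y$. For $\Delta=0$, by (3), both this map and the map to $u$ have closed-loop realisations that depend continuously on $\theta$. They are thus continuous in $\|\cdot\|_{a'}$, and they are constant on $\Theta_0$. Including $\Delta$ replaces $y_*$ by $y_*-\Lambda\Delta u$ and adds $\Delta u$ to $\Lambda^{-1}y$. By the small gain theorem, the loop remains stable for small $\Delta$, and

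$$
\|\Phi_{\theta,\Delta}-\Phi_{\theta_0,0}\|_{a'}\to0\quad\text{as}\quad\operatorname{dist}(\theta,\Theta_0)+\|\Delta\|_\beta\to0.\tag{9}
$$

Since $\Lambda$ and $K$ are $O(1/|s|)$ at infinity, (ii) follows.

Take $W$ from Lemma 6 for $\theta_0$, with $a<a'$, and put $F_{\theta,\Delta}=\Phi_{\theta,\Delta}\,(W_u,W_y)$. Since $W_y=P_{\theta_0}W_u$, we have $F_{\theta_0,0}=\Lambda^{-1}W_y$. By (9), for small $\mathcal U$ and $\eta$ the entries of $F_{\theta,\Delta}$ are uniformly bounded on $\operatorname{Re}s>-a$ and uniformly positive on $(-a,\infty)$.

Let $(u_*,y_*)$ be the step response of $(a/(s+a))^N(W_u,W_y)$. The integrators force $y\to W_y(0)=r$, which gives (i).

The transform of $\dot y$ is $a^N\Lambda F_{\theta,\Delta}/(s+a)^N$. By Lemma 1 with $M=0$, a single $N$ ensures that for all these plants

$$
\dot y_i(t)\ge c\,e^{-at}\int_0^t(t-\xi)^{N-1}\xi^{\rho_i-1}e^{-(1-a)\xi}\,d\xi .
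$$

The integral is positive and increasing for $t>0$, which gives (iii). ∎

### B. The general case

**Theorem 2.** Problem 3 is solvable if and only if

**(a)** no $\theta\in\Theta$ has a real invariant zero $\lambda>0$ satisfying (8), and

**(b)** there is $v\in\mathbb R^m$ such that $E_\theta v>0$ for all $\theta\in\Theta$.

In that case it is solved by a controller that applies a probing signal of finite duration and switches once, to one of finitely many finite-dimensional LTI controllers. The selected loop is exponentially stable. If $\Theta$ is a single plant, one LTI controller suffices.

*Proof. Necessity.* Condition (a) follows from Theorem 1(ii) and Corollary 1 with $\Delta=0$.

For (b), note that every closed loop stays at rest on $[0,t_0]$. Hence $t_0<\infty$, and we shift time so that $t_0=0$. Let $\mathcal I$ be the operator $1/(s+1)$, which preserves non-negativity. Put $\rho=\max_i\rho_i$ and $z_0=\mathcal I^\rho u_0$. The continuous function $z_0$ does not vanish identically on any $[0,t]$ with $t>0$. We can thus choose $t_k\downarrow0$ such that

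$$
|z_0(t_k)|=\max_{[0,t_k]}|z_0|>0,\qquad z_0(t_k)/|z_0(t_k)|\to v.
$$

The unit vector $v$ depends only on the controller.

Fix $\theta$ and a constant $\Delta$ with $\|\Delta\|\le\eta$, and put $z=\mathcal I^\rho u$. Since each $y_i$ is non-decreasing from zero, (4) gives $|u-u_0|\le L\sum_iy_i$ for small $t$. As $P$ is strictly proper,

$$
|z(t)-z_0(t)|\le L\sum_i(Pz)_i(t)\le c\int_0^t|z|.
$$

Hence $\max_{[0,t_k]}|z|=O(|z_0(t_k)|)$ and $z(t_k)/|z_0(t_k)|\to v$. By (3),

$$
0\le(\mathcal I^{\rho-\rho_i}y_i)(t)=\big((E_\theta+\Delta)z(t)\big)_i+O\Big(\int_0^t|z|\Big).
$$

Evaluating at $t_k$, dividing by $|z_0(t_k)|$ and passing to the limit gives $(E_\theta+\Delta)v\ge0$. Taking $\Delta$ with $i$-th row $-\eta v^\top$ and all other rows zero yields $(E_\theta v)_i\ge\eta$.

*Sufficiency.* For a single plant, Proposition 1 applies directly. In general we proceed in three steps.

*Step 1: a monotonic probe.* Choose a basis $v_1,\dots,v_m$ of $\mathbb R^m$ so close to $v$ that $E_\theta v_k>0$ for all $\theta$ and $k$. By (3) and compactness, for large $\lambda_0$ and small $\eta$ the entries of $\Lambda^{-1}Pv_k$ are uniformly bounded on $\operatorname{Re}s>\lambda_0$ and uniformly positive on $(\lambda_0,\infty)$. Let

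$$
\omega(t)=\int_0^t\xi^{N-1}e^{\lambda_0\xi}\,d\xi\quad(t\ge0),\qquad\omega(t)=0\quad(t<0).
$$

Apply Lemma 1 with $a=-\lambda_0$ and $N$ large. The input $v_k\omega$ then makes each $\dot y_i$ at least as large as a continuous function that is positive for $t>0$ and independent of the plant.

Let $u_{\rm p}$ be a compactly supported $C^1$ input equal to $\sum_{k=1}^mv_k\,\omega(t-k+1)$ for $t\le m+1$. Its open-loop response $y_{\rm p}$ is uniformly bounded on $[0,m+1]$ and satisfies

$$
\dot y_{\rm p}\ge0\ \text{ on }[0,m+1],\qquad\dot y_{{\rm p},i}\ge c\ \text{ on }[m,m+1].\tag{10}
$$

*Step 2: selection.* Let $R_\theta$ be the restriction of $y_{\rm p}$ to $[0,m]$ when $\Delta=0$, measured in the maximum norm. It depends continuously on $\theta$.

The record $R_\theta$ determines $P_\theta$. Indeed, the response to $v_1\omega$ is analytic for $t>0$, so its values on $[0,1]$ determine $P_\theta v_1$. The values on $[1,2]$ then determine $P_\theta v_2$, and so on.

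By compactness, for each $\theta_0$ there is therefore an $\varepsilon>0$ such that $\|R_\theta-R_{\theta_0}\|\le2\varepsilon$ places $\theta$ in the neighbourhood $\mathcal U$ of Proposition 1. Choose finitely many $\theta_j$, with corresponding $\varepsilon_j$, $\mathcal U_j$ and $\eta_j$, such that the sets $\{\theta:\|R_\theta-R_{\theta_j}\|<\varepsilon_j\}$ cover $\Theta$.

The $H_2$ norm of $\Lambda\Delta$ is $O(\eta)$. We can thus take $\eta\le\min_j\eta_j$ so small that $\Delta$ changes the record by at most $\min_j\varepsilon_j/2$.

The controller applies $\delta u_{\rm p}$, with $\delta>0$ fixed below. At time $m$ it selects the first $j$ such that

$$
\big\|\delta^{-1}y|_{[0,m]}-R_{\theta_j}\big\|\le\tfrac32\varepsilon_j.
$$

Such a $j$ exists, it does not depend on $\delta$, and $\theta\in\mathcal U_j$. The $j$-th controller of Proposition 1 is then started from zero state, and its output is added to $\delta u_{\rm p}$. The resulting loop is exponentially stable and $y\to r$.

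*Step 3: monotonicity through the switch.* By linearity,

$$
y(t)=y^{(1)}(t-m)+\delta\,y^{(2)}(t),
$$

where $y^{(1)}$ is the response in Proposition 1, and $y^{(2)}$ is the response to $u_{\rm p}$ when the loop is closed at time $m$.

Closing the loop at time $m$ is the same as keeping it closed with $y_*=y_{\rm p}\mathbf 1_{[0,m]}$, because this makes the input of $K$ vanish on $[0,m]$. Hence

$$
\dot y^{(2)}=T_1\dot u_{\rm p}+(sT_2)\big(y_{\rm p}\mathbf 1_{[0,m]}\big).
$$

By Proposition 1(ii) and the Paley–Wiener theorem, the impulse responses of $T_1$ and $sT_2$, multiplied by $e^{a't}$, are uniformly bounded in $L_2$. The Cauchy–Schwarz inequality gives $|\dot y^{(2)}(t)|\le c'e^{-a't}$.

With $\mathbf 1_{[0,m+1]}$ in place of $\mathbf 1_{[0,m]}$, the output would equal $y_{\rm p}$ on $[0,m+1]$. On this interval, therefore,

$$
\dot y^{(2)}=\dot y_{\rm p}-(sT_2)\big(y_{\rm p}\mathbf 1_{(m,m+1]}\big).
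$$

The last term vanishes for $t\le m$ and is uniformly $O(\sqrt{t-m})$ afterwards. By (10) there is $t_1>0$, independent of the plant and of $\delta$, such that $\dot y^{(2)}\ge0$ on $[0,m+t_1]$. So $\dot y\ge0$ there.

For $t\ge m+t_1$, Proposition 1(iii) gives

$$
\dot y_i(t)\ge ce^{-a(t-m)}-\delta c'e^{-a't}.
$$

Since $a<a'$ for each of the finitely many controllers, one small $\delta$ makes this positive for all plants. ∎

**Remark.** The switch cannot be dispensed with in general. The two $2\times2$ plants $I/(s+1)$ and $\Pi/(s+1)$, where $\Pi$ swaps the coordinates, satisfy (a) and (b). A stabilising LTI controller that tracks $r$ for all small $\Delta$ must have integral action in both channels. No such controller stabilises both plants, since their static gains have determinants of opposite signs [19].

## VII. An application to nonlinear systems

Consider a smooth system $\dot x=f(x,u)$, $y=h(x)$. Let $(\bar x(\sigma),\bar u(\sigma))$, $\sigma\in[0,1]$, be a smooth path of equilibria along which $\bar y=h(\bar x)$ satisfies $\bar y'(\sigma)>0$. Let $(A^\sigma,B^\sigma,C^\sigma)$ be the linearisation at $\sigma$.

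Suppose that near the initial equilibrium the time derivatives of $y_i$ of order less than $\rho_i$ do not depend on $u$. The Jacobian of $(y_i^{(\rho_i)})_i$ with respect to $u$ at that point is then the matrix $E$ in (3) for the linearisation at $\sigma=0$.

**Theorem 3.** Suppose that every pair $(A^\sigma,B^\sigma)$ is stabilisable, that the linearisation at $\sigma=0$ has no obstruction in $(0,\infty)$ for $r=\bar y'(0)$, and that $Ev>0$ for some $v$. Then a time-varying state feedback steers $\bar x(0)$ asymptotically to $\bar x(1)$ with every output increasing.

*Proof.* Lemmas 6 and 1 give a trajectory $(x_*,u_*)$ of the initial linearisation that converges exponentially to $(\bar x'(0),\bar u'(0))$. It satisfies $y_*=C^0x_*>0$ for $t>0$. Near $t=0$ we have $u_*=c\,v\,t^N+O(t^{N+1})$ and $x_*=O(t^{N+1})$.

Choose $K^\sigma$ smooth in $\sigma$, for instance from a Riccati equation, such that $\mathcal A^\sigma=A^\sigma+B^\sigma K^\sigma$ is Hurwitz. Put $d^\sigma=\bar u'(\sigma)-K^\sigma\bar x'(\sigma)$. Differentiating the equilibrium equation gives $\mathcal A^\sigma\bar x'(\sigma)+B^\sigma d^\sigma=0$.

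Let $g(t)\in[0,1]$ be smooth, zero for $t\le1$ and one for $t\ge2$. The functions

$$
\xi=x_*-g\,\bar x'(0),\qquad\vartheta=u_*-K^0x_*-g\,d^0
$$

decay exponentially, and $\dot x_*=\mathcal A^0\xi+B^0\vartheta$. For small $\varepsilon>0$ apply

$$
\dot\sigma=\varepsilon g(1-\sigma),\quad\sigma(0)=0,\qquad
u=\bar u(\sigma)+K^\sigma e+\varepsilon(1-\sigma)\int_0^t\vartheta,
$$

where $e=x-\bar x(\sigma)$. Then $\dot e=\mathcal A^\sigma e+O(|e|^2)+O(\varepsilon(1-\sigma))$. A quadratic Lyapunov function for $\mathcal A^\sigma$, smooth in $\sigma$, shows that $e=O(\varepsilon)$ uniformly in $t$ and that $e\to0$.

Put $\zeta=\dot x/(\varepsilon(1-\sigma))$. Differentiating the state equation gives

$$
\dot\zeta=(\mathcal A^\sigma+O(\varepsilon))\,\zeta+B^\sigma(g\,d^\sigma+\vartheta)+O(\varepsilon),\qquad\zeta(0)=0.
$$

Since $\sigma\le\varepsilon t$ and $\xi,\vartheta,\dot g$ decay exponentially, the function $g\,\bar x'(\sigma)+\xi$ satisfies this equation up to $O(\varepsilon)$. The same Lyapunov function gives $\zeta=g\,\bar x'(\sigma)+\xi+O(\varepsilon)$. Hence, uniformly in $t$,

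$$
\frac{\dot y}{\varepsilon(1-\sigma)}=y_*(t)+g(t)\big(\bar y'(\sigma)-\bar y'(0)\big)+O(\varepsilon).
$$

For small $\varepsilon$ this is positive beyond a fixed large time $T$, because $y_*\to\bar y'(0)$. It is also positive on any fixed interval $[t_1,T]$ with $t_1>0$, where it equals $y_*+O(\varepsilon)$.

Finally, on $[0,1]$ we have $\sigma=0$, and Gronwall's inequality gives $e=O(\varepsilon t^{N+2})$. Thus

$$
y_i^{(\rho_i)}=\varepsilon\big(c\,(Ev)_i\,t^{N+1}+O(t^{N+2})\big).
$$

The derivatives of $y_i$ of orders $1$ to $\rho_i-1$ vanish at $t=0$. So $\dot y>0$ on an interval $(0,t_1]$ that does not depend on $\varepsilon$. ∎

## Concluding remarks

Monotonic tracking from an equilibrium is decided on the real axis for every linear system of the form (1). For a compact family of finite-dimensional plants, the only further condition is a common direction in which to start. Several questions remain open.

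- Lemma 1 bounds the order of the smoothing filter, but the controllers obtained are not of least order. A MIMO counterpart of the order results in [4] is not given here.
- The switching controller assumes exact measurements. Its probing amplitude may be small, and its sensitivity to noise has not been quantified.
- Theorem 2 does not cover uncertain delays, and Theorem 3 gives only a sufficient condition.
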